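# Multi-Gluon Collinear Limits with Any Helicities: a Multiplicity-Independent Formula and Uniform Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a formula for the tree-level timelike splitting amplitude of a gluon into $n$ gluons, for every helicity configuration. With $k$ negative helicity gluons it consists of at most $C^k$ absolutely convergent integrals, whatever the value of $n$, and it has no spurious poles. We use it to prove that each splitting amplitude is bounded by the Parke–Taylor one times a factor $Cz^{-\nu}$ for each negative helicity gluon of momentum fraction $z$, where $C$ and $\nu$ are absolute constants. The bound is uniform in all angles, and in the number and energies of the positive helicity gluons. At next-to-MHV order the formula can be replaced by one double integral, and the bound by a pure number.

## 1 Introduction

When several colour-adjacent gluons become collinear, a tree amplitude factorises into a smaller amplitude and a universal splitting amplitude. Birthwright, Glover, Khoze and Marquard [1] classified these limits by the number $\Delta M$ of negative helicities lost in the limit. From the MHV rules [2] they obtained formulae for any number $n$ of gluons when $\Delta M\le2$. These formulae have up to order $n^{2\Delta M}$ terms, and individual terms have spurious poles inside the physical region.

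Any particular splitting amplitude can now be computed. One may use MHV recursion [3], on-shell recursion for Wilson-line form factors [4], or the collinear limit of the general tree amplitude [5]. These representations also have spurious poles. Off-shell recursion [6,7] avoids them, but it expands into exponentially many diagrams, which can be far more singular than their sum.

Next-to-MHV amplitudes can be written without spurious poles [8,9], and Ref. [10] gives a form whose denominators are scalar products of momenta. Most recently, Chen, Liu and Mahbub [11] constructed six-gluon representations in which no term is more singular than the amplitude in two-particle collinear, single-soft and triple-collinear limits. We know of no representation that controls nested limits uniformly in the multiplicity, nor of a bound on non-MHV splitting amplitudes that is independent of $n$.

This paper gives three results.

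1. A formula for every $\Delta M$, free of spurious poles, whose number of terms does not depend on $n$.
2. A bound on the sum of the absolute values of its terms, relative to the Parke–Taylor splitting amplitude. The bound depends only on the momentum fractions of the negative helicity gluons.
3. For $\Delta M=1$, a single double integral and a bound that holds on the whole timelike phase space.

Two old ideas enter. One is to treat the positive helicity gluons as an exact self-dual background [12,13], in which propagators can be found in closed form [14]. The other is to regard the momenta as a null contour, as in the duality with Wilson loops [15,16]. The new ingredients are a local form of the propagator on this contour and the estimates it allows.

Section 2 sets up the kinematics. Section 3 derives the field equations and the propagator. Section 4 contains the general results, followed by examples, and Section 5 concludes.

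## 2 Colour ordered amplitudes in light-cone variables

Gluon $i$ has a momentum fraction $z_i>0$, with $\sum z_i=1$, and a complex transverse velocity $w_i$, so that
$$\langle ij\rangle=\sqrt{z_iz_j}\,(w_j-w_i),\qquad s_{ij}=z_iz_j|w_i-w_j|^2 .$$
We take $n\ge2$ and $w_i\ne w_{i+1}$. Let $M$ be the set of negative helicity gluons and $k=|M|$. In the conventions of [1], we write
$$\mathrm{split}(1,\dots,n\to P^\pm)=\frac{R_\pm(M)}{\sqrt{z_1z_n}\,\prod_{l=1}^{n-1}\langle l,l+1\rangle}. \tag{2.1}$$
Then $\Delta M=k$ for $R_+$ and $\Delta M=k-1$ for $R_-$. The cases with $\Delta M=0$ are $R_+(\emptyset)=1$ and $R_-(m)=z_m^2$.

Put $t_i=z_1+\dots+z_i$. We call the points $t_i$ *vertices* and the interval $(t_{i-1},t_i)$ *edge* $i$. Let $w_t$ be the step function on $[0,1]$ that equals $w_i$ on edge $i$. An interval $[a,c]$ carries the momentum components
$$Z=c-a,\qquad K=\int_a^c w,\qquad \bar K=\int_a^c\bar w,\qquad E=\int_a^c|w|^2 ,$$
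and the invariant mass
$$s=ZE-K\bar K=\tfrac12\int_a^c\!\!\int_a^c|w_t-w_{t'}|^2\,dt\,dt' . \tag{2.2}$$
Thus $s>0$ unless the interval lies within one edge. We also use $W=K/Z$, $u_t=w_t-W$ and $V=s/Z=\int_a^c|u|^2$.

We rely on one standard fact. The splitting amplitudes are the two transverse components of the colour ordered light-cone gauge current, including its propagator [6,17,18]. This current is the multilinear coefficient of the perturbative solution of the Yang–Mills equations.

To select the colour ordering, give gluon $i$ the matrix unit in position $(t_{i-1},t_i)$. Fields are then strictly upper triangular matrices $f(a,c)$. We remove the Parke–Taylor factor by multiplying the entry $(t_i,t_j)$ by $\prod_{l=i+1}^{j}z_l\prod_{l=i+1}^{j-1}(w_{l+1}-w_l)$. The matrix product becomes
$$(f*g)(a,c)=\sum_{a<t_l<c}f(a,t_l)\,(w_{l+1}-w_l)\,g(t_l,c). \tag{2.3}$$
All commutators below refer to this product. Equation (2.3) also makes sense when $a$ and $c$ are not vertices. Its values at vertices involve only values at vertices.

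## 3 The multiple collinear limit

### 3.1 Field equations

Let $\mathsf Z,\mathsf X,\bar{\mathsf X},\mathsf Y$ be the light-cone components of the covariant derivative, with the coupling absorbed. In light-cone gauge they act as
$$[\mathsf Z,f]=Zf,\quad [\mathsf X,f]=Df\equiv Kf+[A,f],\quad [\bar{\mathsf X},f]=\bar Kf+[\bar A,f],\quad [\mathsf Y,f]=Ef+[\check A,f].$$
The ratios $R_+$ and $R_-$ are coefficients in $A(0,1)$ and $\bar A(0,1)$. The Yang–Mills equations are
$$[\mathsf Z,[\mathsf Y,U]]+[\mathsf Y,[\mathsf Z,U]]=[\mathsf X,[\bar{\mathsf X},U]]+[\bar{\mathsf X},[\mathsf X,U]].$$
Set $B=Z\bar A$ and $2\beta=[\mathsf Z,\mathsf Y]+[\mathsf X,\bar{\mathsf X}]$. By the Jacobi identity, the equations for $U=\mathsf Z,\bar{\mathsf X},\mathsf X$ become
$$Z\beta=DB,\qquad [\mathsf Y,B]=[\bar{\mathsf X},\beta],\qquad Z[\mathsf X,\mathsf Y]=D\beta .$$

Write $A=Z\phi$. The definition of $\beta$ gives $\check A=\bar K\phi+\gamma$, where
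$$\bar A=Z^{-1}B,\qquad \beta=Z^{-1}DB,\qquad \gamma=Z^{-1}(2\beta-D\bar A). \tag{3.1}$$
With the notation $f\circ g=(Zf)*(\bar Kg)-(\bar Kf)*(Zg)$, the two dynamical equations are
$$s\phi-\phi\circ\phi=D\gamma-Z^{-1}D\beta,\qquad sB-\phi\circ B-B\circ\phi=Z\big([\bar A,\beta]-[\gamma,B]\big).$$

Let $\mathbf 1$ be the kernel equal to one on every interval. Summation by parts gives $\mathbf 1\circ\mathbf 1=s$, so $\phi=\mathbf 1$, $B=0$ is the all-plus solution. Put $\phi=\mathbf 1+\rho$ and define
$$D_0=K+[Z\mathbf 1,\cdot\,],\qquad Y_0=E+[\bar K\mathbf 1,\cdot\,],\qquad Lf=sf-\mathbf 1\circ f-f\circ\mathbf 1=(ZY_0-\bar KD_0)f .$$
Then $D=D_0+[Z\rho,\cdot\,]$, and
$$LB=\rho\circ B+B\circ\rho+Z\big([\bar A,\beta]-[\gamma,B]\big)\equiv S_B, \tag{3.2}$$
$$L\rho=\rho\circ\rho+D\gamma-Z^{-1}D\beta\equiv S_\rho . \tag{3.3}$$

Give each gluon $m\in M$ the polarisation $\epsilon^++\eta_m\epsilon^-$. On a single edge this means $\rho=0$, with $B=\eta_mz_m^2$ for $m\in M$ and $B=0$ otherwise. On longer intervals between vertices $s>0$, so (3.2) and (3.3) determine the fields uniquely.

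A *block* $T$ is a set of consecutive elements of $M$. Its *hull* $H$ is the smallest closed interval containing the edges of $T$. The coefficient $f_T$ of $\prod_{m\in T}\eta_m$ in a field $f$ vanishes unless $[a,c]\supset H$. Products therefore divide a block into consecutive sub-blocks. By multilinearity,
$$R_+(M)=\rho_M(0,1),\qquad R_-(M)=B_M(0,1).$$

### 3.2 Densities

We represent a field by a finite complex measure $F$ on intervals, its *density*:
$$f(a,c)=\int_{a\le a'<c'\le c}F(a',c')\,da'dc' .$$
Delta functions are allowed. At a left endpoint $w$ means the limit from the right, and at a right endpoint the limit from the left. For point masses the sum in (2.3) telescopes, and so
$$(F*F')(a,c)=\int_{b\le b'}F(a,b)\,(w_{b'}-w_b)\,F'(b',c)\,db\,db' . \tag{3.4}$$

For $p\in\mathrm{span}\{1,w\}$ and $q\in\mathrm{span}\{1,\bar w\}$, define
$$(\mathcal L_pF)(a,c)=\int_a^cp_{a'}F(a',c)\,da',\qquad (\mathcal R_pF)(a,c)=\int_a^cp_{c'}F(a,c')\,dc',$$
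$$\mathcal O_{p,q}=\int_a^cpq+q_a\mathcal L_p+q_c\mathcal R_p .$$
On densities,
$$Z=\mathcal O_{1,1},\qquad \bar K=\mathcal O_{1,\bar w},\qquad D_0=\mathcal O_{w,1},\qquad Y_0=\mathcal O_{w,\bar w}. \tag{3.5}$$
The first two identities are the Leibniz rule. For the third, let $f$ come from a unit mass at $(a',c')$. Summation by parts gives
$$D_0f=\big[K(a',c')+w_{a'}(a'-a)+w_{c'}(c-c')\big]f,$$
whose density is the one stated. The fourth follows in the same way, with $K$ replaced by $E$ and lengths replaced by $\bar K$.

The Leibniz rule also shows that $\mathcal O_{p,q}$ multiplies the function $\int_{a\le a'<c'\le c}p_{a'}p_{c'}F$ by $\int_a^cpq$. If $p$ has no zeros, this function determines $F$. In that case operators with the same $p$ commute, and
$$h(\mathcal O_{p,q})=h+h'\,(q_a\mathcal L_p+q_c\mathcal R_p)+h''\,q_aq_c\,\mathcal L_p\mathcal R_p , \tag{3.6}$$
with $h,h',h''$ evaluated at $\int_a^cpq$. In particular, (3.6) gives the action of $Z^{-1}$.

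### 3.3 The propagator

For the interval $[a,c]$, let
$$\kappa(t,t')=\frac1Z+\frac{\bar u_tu_{t'}}V ,$$
and define
$$\begin{aligned}(G\sigma)(a,c)=\frac1s\Big[\,&\sigma(a,c)-\int\kappa(a,a')\,\sigma(a',c)\,da'-\int\kappa(c,c')\,\sigma(a,c')\,dc'\\&+\iint\big(\kappa(a,a')\kappa(c,c')+\kappa(a,c')\kappa(c,a')\big)\,\sigma(a',c')\,da'dc'\Big].\end{aligned} \tag{3.7}$$
The integrals run over sub-intervals of $[a,c]$.

**Lemma.** *If $s$ is bounded away from zero on the support of $\sigma$, then $LG\sigma=\sigma$.*

*Proof.* For $\lambda\in\mathbb C$ put $y=w-\lambda$, and set
$$\mathcal N=\mathcal O_{y,\bar y},\qquad \mathcal X=\mathcal O_{y,1},\qquad \mathcal Z=\mathcal O_{1,\bar y}.$$
From (3.5),
$$L=Z\mathcal N-\mathcal Z\mathcal X,\qquad \partial_{\bar\lambda}\mathcal N=-\mathcal X,\qquad \partial_{\bar\lambda}\mathcal Z=-Z.$$
The scalar $N=\int_a^c|y|^2=V+Z|\lambda-W|^2$ is positive. Hence (3.6) defines the inverse powers of $\mathcal N$, smoothly in $\lambda$. They commute with $\mathcal X$, by continuity also at $\lambda=w_i$. Therefore
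$$L\,\mathcal N^{-2}=-\partial_{\bar\lambda}\big(\mathcal Z\mathcal N^{-1}\big).$$
At large $\lambda$ we have $\mathcal Z\mathcal N^{-1}=-1/\lambda+O(|\lambda|^{-2})$. Stokes' theorem then gives $L\int\frac{d^2\lambda}\pi\,\mathcal N^{-2}=1$.

It remains to insert $h=N^{-2}$ in (3.6) and integrate. The integrals are elementary:
$$\int\!\frac{d^2\lambda}{\pi N^2}=\frac1s,\qquad \int\!\frac{d^2\lambda}{\pi}\frac{2\bar y_ty_{t'}}{N^3}=\frac{\kappa(t,t')}s,$$
$$\int\!\frac{d^2\lambda}{\pi}\frac{6\bar y_a\bar y_cy_{a'}y_{c'}}{N^4}=\frac{\kappa(a,a')\kappa(c,c')+\kappa(a,c')\kappa(c,a')}s .$$
They give (3.7). ∎

A shift $w\to w+v$ leaves $*$, $\circ$ and $G$ unchanged. It sends $D\to D+vZ$, $\beta\to\beta+vB$ and $\gamma\to\gamma+v\bar A$. Substitution shows that $S_B$ and $S_\rho$ are invariant. We may thus choose the origin of $w$ separately for each block. We put $w=0$ on the gluon of $T$ with the largest momentum fraction, and call that fraction $z_T$.

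## 4 Results

### 4.1 General results

#### 4.1.1 Arbitrary $\Delta M$

From now on $\rho_T$ and $B_T$ denote densities.

**Theorem 1.** *Define, by induction on the size of the block,*
$$\begin{aligned}B_{\{m\}}&=z_m^2\,\delta(a-t_{m-1})\,\delta(c-t_m),\\ B_T&=G\,(S_B)_T\quad(|T|\ge2),\\ \rho_T&=G\,(S_\rho)_T .\end{aligned} \tag{4.1}$$
*Then, for every $n$ and every non-empty $M$,*
$$R_+(M)=\int\rho_M\,da\,dc,\qquad R_-(M)=\int B_M\,da\,dc . \tag{4.2}$$
*When expanded, (4.2) has at most $C^k$ terms, with $C$ an absolute constant. Each is an absolutely convergent integral over $O(k)$ points of $[0,1]$. Its integrand is a rational function whose only denominators are lengths $Z$ and invariant masses $s$ of intervals.*

*Proof.* The source $(S_B)_T$ involves only smaller blocks, and $(S_\rho)_T$ involves smaller blocks and $B_T$. The induction is therefore well defined. The density $B_{\{m\}}$ has the required one-gluon value and satisfies $LB_{\{m\}}=0$. For $|T|\ge2$ we have $s\ge s(H)>0$ on the support, and the Lemma applies.

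For $T=\{m\}$, $s$ vanishes on the support only at $[a,c]=H$. The source $S_\rho$ has no mass there, because each of its terms contains $D_0$ and $K(H)=0$. We remove a neighbourhood of $H$, apply the Lemma, and let the neighbourhood shrink. This limit is justified by the absolute convergence proved in Section 4.1.2, and it gives $\rho_{\{m\}}(H)=0$.

The fields therefore satisfy (3.2), (3.3) and the one-gluon data. By uniqueness, their values at vertices are the currents.

Each source is a fixed sum of monomials of degree at most three in $\rho$ and $B$. Each operation (3.4), (3.6) or (3.7) adds a bounded number of terms and integrations. The terms are thus labelled by planar trees with $k$ leaves and finitely many kinds of binary and ternary nodes, so there are at most $C^k$. The denominators can be read off from (3.6) and (3.7). ∎

The positive helicity gluons enter (4.2) only through the function $w_t$.

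#### 4.1.2 A bound independent of the multiplicity

**Theorem 2.** *There are absolute constants $C$ and $\nu$ such that, for all $n$, all $M$ and all timelike kinematics,*
$$|R_\pm(M)|\le\prod_{m\in M}C\,z_m^{-\nu}. \tag{4.3}$$
*The same bound holds for the sum of the integrals of the absolute values of all terms in (4.2).*

If the negative helicity gluons have $z_m\ge\delta$, then $|R_\pm|\le(C\delta^{-\nu})^{\Delta M+1}$. Nothing is assumed about the angles or about the positive helicity gluons. These may be arbitrarily many, arbitrarily soft, and arranged in arbitrarily many nested collinear clusters.

*Proof.* The difficulty is that there can be an unlimited number of angular scales. We show that their contributions are summable. Every estimate below uses only absolute values, which gives the second statement.

*Norms.* Fix a block $T$ with its origin, and put $\theta^2=\int_H|w|^2$. Radii $r,r'$ are always positive and at least $\theta$. Let $H_r^-$ be $H$ extended to the left as far as possible while $\int|w|^2$ increases by at most $r^2$. Define $H_r^+$ similarly to the right. Set
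$$\|F\|_{r,r'}=\int_{a\in H_r^-,\;c\in H_{r'}^+}|F(a,c)|\Big(1+\frac{|w_a|}r\Big)\Big(1+\frac{|w_c|}{r'}\Big)\,da\,dc ,$$
$$N_T=\sup_{r,r'}\big(\|\rho_T\|_{r,r'}+\|B_T\|_{r,r'}\big).$$
Then $|R_\pm(M)|\le N_M$. Since the total length is one,
$$\int_{H_r^\pm}|w|^2\le2r^2,\qquad \int_{H_r^\pm}(1+|w|/r)^2\le6 . \tag{4.4}$$

Each nonlinear monomial divides $T$ into two or three sub-blocks $T_i$. We treat one division at a time, together with the part of $\rho_T$ that it generates through $B_T$. Put $\delta=\min_iz_{T_i}$ and $\Pi=\prod_iN_{T_i}$. For $T=\{m\}$, put $\delta=z_m$ and $\Pi=1$. The sign $\lesssim$ means an inequality up to a factor $C\delta^{-\nu}$ with absolute constants. On the support of every density below, $Z\ge\delta$.

*Step 1: change of origin.* Let $v$ be the value of $w$ at the origin of $T_i$. Then $\delta|v|^2\le\theta^2$. With $\tilde r=r\sqrt{6/\delta}$, Eq. (4.4) gives
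$$\int_{H_r^\pm}|w-v|^2\le\tilde r^2,\qquad 1+\frac{|w|}r\le\sqrt{\frac6\delta}\Big(1+\frac{|w-v|}{\tilde r}\Big).$$
So, in the norms of $T$, the densities $\rho_{T_i}$ and $B_{T_i}$ are $\lesssim N_{T_i}$.

*Step 2: interactions.* From (3.5), (3.6), (4.4) and the Cauchy–Schwarz inequality,
$$\|Z^{\pm1}F\|_{r,r'}\lesssim\|F\|_{r,r'},\qquad \|\bar KF\|_{r,r'}+\|D_0F\|_{r,r'}\lesssim\max(r,r')\,\|F\|_{r,r'} .$$
In a product of two sub-blocks, the inner endpoints $b,b'$ of (3.4) lie between negative helicity gluons of $T$. They are therefore in $H$. Since $|w_{b'}-w_b|\le\theta(1+|w_b|/\theta)(1+|w_{b'}|/\theta)$, we get
$$\|F*F'\|_{r,r'}\le\theta\,\|F\|_{r,\theta}\,\|F'\|_{\theta,r'} .$$
The small factor here is $\theta$, however large $r$ and $r'$ are.

Apart from powers of $Z$, every nonlinear monomial $\sigma$ in (3.2) and (3.3) contains either two products, or one product and one factor $D_0$ or $\bar K$. Hence
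$$\|\sigma\|_{r,r'}\lesssim\theta\,\max(r,r')\,\Pi . \tag{4.5}$$

*Step 3: propagation.* Every interval in the support of a source for $T$ contains an edge of length at least $\delta$ on which $w=0$. By (2.2), $s\ge\delta E$, and also $|W|^2\le E/\delta$.

For $\tau$ an integer power of two, let $\Sigma_\tau$ be the set of intervals with $\tau/2<\sqrt E\le\tau$. Only $\tau\ge\theta$ occurs. On $\Sigma_\tau$,
$$s^{-1}\lesssim\tau^{-2},\qquad |\kappa(t,t')|\lesssim(1+|w_t|/\tau)(1+|w_{t'}|/\tau).$$
Put $r_\tau=\min(r,\tau)$ and $r'_\tau=\min(r',\tau)$. Insert these bounds in (3.7), and integrate over the free endpoints with (4.4). This gives
$$\|1_{\Sigma_\tau}G\sigma\|_{r,r'}\le\|1_{\Sigma_\tau}G\sigma\|_{r_\tau,r'_\tau}\lesssim\tau^{-2}\|\sigma\|_{r_\tau,r'_\tau}. \tag{4.6}$$
For a nonlinear monomial, (4.5) now yields
$$\|1_{\Sigma_\tau}G\sigma\|_{r_\tau,r'_\tau}\lesssim\frac\theta\tau\,\Pi . \tag{4.7}$$
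The sum over $\tau\ge\theta$ is geometric. This bounds $B_T$ and the nonlinear part of $\rho_T$.

*Step 4: the linear source.* The remaining part of $(S_\rho)_T$ is
$$\sigma_0=\big(2D_0Z^{-2}D_0-D_0Z^{-1}D_0Z^{-1}-Z^{-1}D_0Z^{-1}D_0\big)B_T .$$
It contains no product, so a finer estimate is needed. Let
$$\ell(\tau)=\sqrt{\theta\tau}+\int_{H_\tau^-\cup H_\tau^+}|w| .$$
Fix $r,r'\le\tau$. Define $\|\cdot\|^\sharp$ in the same way as $\|\cdot\|_{r,r'}$ and on the same region, but with $r,r'$ in the two weights replaced by $\min(r,\ell),\min(r',\ell)$. This norm is at least as large as $\|\cdot\|_{r,r'}$.

We have $\int_{H_r^\pm}|w|\lesssim\min(r,\ell)$ and $|K|\le\ell$. It follows that
$$\|Z^{-1}F\|^\sharp\lesssim\|F\|^\sharp,\qquad \|D_0F\|^\sharp\lesssim\ell\,\|F\|^\sharp .$$
If $T=\{m\}$, then $\|B_T\|^\sharp=z_m^2\le1$. Otherwise we apply (4.7) at each scale $\tau'$ that meets the region. Changing the two weights costs at most $(1+\tau'/\ell)^2$, so
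$$\|B_T\|^\sharp\lesssim\Pi\sum_{\theta\le\tau'\le2\tau}\frac\theta{\tau'}\Big(1+\frac{\tau'}\ell\Big)^2\lesssim\Pi\Big(1+\frac{\theta\tau}{\ell^2}\Big)\lesssim\Pi .$$
Thus $\|\sigma_0\|_{r,r'}\lesssim\ell(\tau)^2\,\Pi$. By (4.6), it is enough to show that
$$\sum_{\tau\ge\theta}\frac{\ell(\tau)^2}{\tau^2}\le C . \tag{4.8}$$

The terms $\sqrt{\theta\tau}$ and $\int_H|w|\le\theta$ in $\ell$ give geometric series. To treat the rest, extend the definition of $H_\tau^\pm$ to all $\tau>0$. Let $d_\tau$ be the length gained by $H^-\cup H^+$ in passing from radius $\tau/2$ to radius $\tau$. Then $\sum d_\tau\le1$, and the Cauchy–Schwarz inequality gives
$$\frac1\tau\int_{(H_\tau^-\cup H_\tau^+)\setminus H}|w|\le\sqrt2\sum_{\tau'\le\tau}\frac{\tau'}\tau\sqrt{d_{\tau'}} .$$
The right side is the convolution of a summable sequence with a square-summable one. By Young's inequality, its squares sum to at most $8$. This proves (4.8).

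*Step 5: induction.* We have shown that, for absolute constants $\Lambda\ge1$ and $\nu$,
$$N_{\{m\}}\le\Lambda z_m^{-\nu},\qquad N_T\le\Lambda\sum_{\text{divisions}}\delta^{-\nu}\prod_iN_{T_i}.$$
For each division, $\delta^{-1}\prod_iz_{T_i}\le z_T$. Induction therefore gives
$$N_T\le a_{|T|}\,z_T^{\nu}\prod_{m\in T}z_m^{-2\nu},$$
where the series $a(x)=\sum_ka_kx^k$ solves $a=\Lambda(x+a^2+a^3)$. At $x=1/(8\Lambda^2)$, the iterates of this equation starting from zero stay below $1/(4\Lambda)$. Hence $a_k\le(8\Lambda^2)^k$, and (4.3) follows on renaming the constants. ∎

#### 4.1.3 $\Delta M=1$

At this order the factors $z_m^{-\nu}$ can be removed. Let $1_m$ be the indicator function of edge $m$, and put
$$\psi=\frac{1_m}{\sqrt{z_m}}\quad\text{for }R_+(m),\qquad \psi=\sqrt{z_{m_1}z_{m_2}}\Big(\frac{1_{m_1}}{z_{m_1}}-\frac{1_{m_2}}{z_{m_2}}\Big)\quad\text{for }R_-(m_1,m_2).$$
In both cases $\int\psi^2\le1$. For an interval $[a,c]$, define
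$$\Xi=\int_a^c\psi u,\qquad \tilde\psi=\psi-\frac1Z\int_a^c\psi,\qquad \hat\psi=\tilde\psi-\frac{\Xi\,\bar u}V .$$
The functions $\tilde\psi$ and $\hat\psi$ are the residuals of $\psi$ after orthogonal projection in $L^2(a,c)$ onto $\mathrm{span}\{1\}$ and $\mathrm{span}\{1,\bar w\}$.

**Theorem 3.** *Both $\Delta M=1$ ratios are given by*
$$R=-\int_{a<c}\frac{da\,dc}{c-a}\;\frac{\Xi^2}V\,\Big[4\tilde\psi_a\tilde\psi_c+2(\tilde\psi_a+\hat\psi_a)(\tilde\psi_c+\hat\psi_c)\Big], \tag{4.9}$$
*where the integrand is zero if $a$ and $c$ lie on the same edge. For all $n$ and all timelike kinematics,*
$$|R_+(m)|\le12\pi,\qquad |R_-(m_1,m_2)|\le24\pi .$$

*Proof.* In our variables, the two formulae of Section 4.1.2 of [1] both read
$$R=\sum_{j\ge i+2}\frac{\Xi^4}s\Big(\frac1{u_i}-\frac1{u_{i+1}}\Big)\Big(\frac1{u_j}-\frac1{u_{j+1}}\Big). \tag{4.10}$$
Here $u_l=w_l-W$, each term is evaluated on $[t_i,t_j]$, and $1/u_0=1/u_{n+1}=0$.

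Take generic kinematics. Let $g=\Xi^4/V$ and $h=g/(Zu_au_c)$, and consider the rectangle on which $a$ runs over one edge and $c$ over a later edge. The integral of $\partial_a\partial_ch$ is the alternating sum of $h$ over the four corners. Summed over rectangles, these corner values are exactly the terms of (4.10).

Corners at which $[a,c]$ is a single edge or a point contribute nothing. For non-adjacent edges this follows from $|g|\le V$. For adjacent edges it follows from $h\propto(xx'/Z)^2$, where $x$ and $x'$ are the lengths of $[a,c]$ within the two edges.

Let $\mathcal D_t=\bar u_t\partial_V+\tilde\psi_t\partial_\Xi$. Direct differentiation gives
$$\partial_cg=u_c\mathcal D_cg,\qquad \partial_ag=-u_a\mathcal D_ag,\qquad \partial_a\partial_cg=\frac{u_a\mathcal D_cg+u_c\mathcal D_ag}Z-u_au_c\mathcal D_a\mathcal D_cg .$$
The factor $\chi=1/(Zu_au_c)$ satisfies
$$\partial_c\chi=(Zu_a)^{-2},\qquad \partial_a\chi=-(Zu_c)^{-2},\qquad \partial_a\partial_c\chi=0.$$
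All poles in $u_a$ and $u_c$ now cancel, leaving $\partial_a\partial_ch=-Z^{-1}\mathcal D_a\mathcal D_cg$. Evaluating the derivatives gives (4.9). Its integrand is bounded, locally uniformly in the $w_i$, so the formula extends to non-generic kinematics by continuity.

For the bound, note that $|\Xi|^2/V\le1$. The square bracket in (4.9) is at most $v_av_c$ in modulus, where $v^2=8|\tilde\psi|^2+4|\hat\psi|^2$.

The quantities $\int_a^c|\tilde\psi|^2$ and $\int_a^c|\hat\psi|^2$ are least-squares errors and lie in $[0,1]$. Their derivatives with respect to $c$ and $-a$ are the squared residuals at the corresponding endpoints. Fix a point $t$ and a slope $\mu>0$. Along the ray $a=t-x$, $c=t+\mu x$ we therefore have
$$\int(v_a^2+\mu v_c^2)\,dx\le12,\qquad\text{so that}\qquad \int v_av_c\,dx\le\frac6{\sqrt\mu}.$$
In these coordinates $da\,dc/(c-a)=dx\,d\mu/(1+\mu)$. As in Hilbert's inequality, the intervals containing $t$ contribute at most
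$$6\int_0^\infty\frac{d\mu}{\sqrt\mu\,(1+\mu)}=6\pi .$$
The integrand of (4.9) vanishes unless $(a,c)$ contains a jump of $\psi$. There are at most two jumps for $R_+$ and four for $R_-$. ∎

### 4.2 Specific results

#### 4.2.1 $n=2$

Take $w_1=0$ and $w_2=d$. For $M=\{1\}$, Eq. (3.1) gives $\beta=0$ and $\gamma(0,1)=z_1z_2^2d$. Equation (3.3) then gives $R_+(1)=z_2^2\,d/\bar d$. For $M=\{1,2\}$, Eq. (3.2) gives $R_-(1,2)=d/\bar d$. These are the standard two-gluon results, and they confirm that our normalisation agrees with [1].

#### 4.2.2 $n=3$

At $z_i=1/3$ and $w=(0,1,3)$, Eqs. (3.1)–(3.3) can be solved by hand:
$$R_+(1)=\tfrac{19}{63},\qquad R_-(1,2)=\tfrac{47}{126},\qquad R_+(1,2)=\tfrac19 .$$
The first two values agree with (4.10). The third has $\Delta M=2$ and agrees with the parity conjugate of $R_-(3)=z_3^2$.

The constants in Theorem 3 cannot be replaced by one. Put $d=w_1-w_2$, $d'=w_3-w_2$ and $\varepsilon=z_1/(z_1+z_2)$. As $z_1\to0$ at fixed angles, (4.10) gives
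$$R_+(1)=\frac d{\bar d}\,\frac{(1-\varepsilon)^2d'}{d'-\varepsilon d}+O(\varepsilon^2).$$
For $d=3d'$ the modulus is $1+\varepsilon+O(\varepsilon^2)$, so a non-MHV splitting amplitude can exceed the Parke–Taylor one. The denominator $d'-\varepsilon d$ is one of the spurious poles that are absent from (4.2) and (4.9).

## 5 Conclusion

We have extended the all-multiplicity splitting amplitudes of [1] from $\Delta M\le2$ to every $\Delta M$. The new formula has no spurious poles, and its number of terms is independent of $n$.

Provided the negative helicity gluons keep finite momentum fractions, no term is more singular than the Parke–Taylor factor in any combination of soft and collinear limits. The constant in this statement is at most exponential in $\Delta M$ and is independent of $n$. By parity, the same holds with the two helicities exchanged. Equation (4.3) thus bounds each exact colour ordered splitting amplitude by a simple function, for use in multi-particle phase space integrals.

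The results concern colour ordered tree amplitudes in the timelike region, and we have not optimised the constants. For $\Delta M\ge2$ our estimates deteriorate when a negative helicity gluon becomes soft. Theorem 3 shows that the amplitudes themselves stay bounded in this limit when $\Delta M=1$. Whether the factors $z_m^{-\nu}$ can be removed for all $\Delta M$ remains open.
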